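\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fn}{Fn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{example}{Example}

\begin{document}

\title{Discontinuity groups and generic characters for Polish groups without the Axiom of Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove it consistent with ZF+DC that discontinuous homomorphisms between Polish groups exist and that all of them have a compact connected discontinuity group. This supplies a model for the remaining case of Rosendal's quadrichotomy. In our model the discontinuity groups are exactly the compact connected abelian Polish groups, every Polish group has the small index property, and every non-archimedean Polish group has automatic continuity. For each prime $\ell$ we also obtain a model with discontinuous homomorphisms in which all discontinuity groups are pro-$\ell$. No large cardinals are used.
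\end{abstract}

\section{Introduction}

This paper is about the ways in which a homomorphism between Polish groups can be discontinuous when the Axiom of Choice is weakened to Dependent Choice (DC). By the Banach--Pettis theorem, every Baire measurable homomorphism is continuous. So there are no discontinuous homomorphisms in the models of Solovay and Shelah~\cite{Solovay,Shelah}. The familiar constructions of such homomorphisms use Hamel bases or ultrafilters, and these have different set-theoretic strength. The difference can be read off from an invariant of the homomorphism.

Let $\varphi\colon G\to H$ be a homomorphism between Polish groups. Its \emph{discontinuity group} is
$$N(\varphi)=\bigcap_U\overline{\varphi(U)},$$
where $U$ ranges over the identity neighbourhoods of $G$. Equivalently, $y\in N(\varphi)$ if $(1,y)$ lies in the closure of the graph of $\varphi$. Thus $N(\varphi)$ is a closed subgroup of $H$. By the closed graph theorem it is trivial if and only if $\varphi$ is continuous.

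We first recall what is known about this invariant. We then state our consistency results (Theorems~\ref{thm:connected} and~\ref{thm:prol}) and the structure theorem from which they follow (Theorem~\ref{thm:structure}).

\subsection{The quadrichotomy}

Larson and Zapletal~\cite{LZselectors} showed that a discontinuous homomorphism between separable Banach spaces yields a Vitali set. Rosendal extended this to a theorem about all Polish groups. The \emph{Hamming graph} on $k^\omega$ joins two sequences if they differ in exactly one coordinate.

\begin{thm}[Rosendal~\cite{Rosendal}]\label{thm:rosendal}
Assume \textup{ZF+DC}. Then at least one of the following holds, where $\varphi$ ranges over all homomorphisms between Polish groups.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every $\varphi$ is continuous.
\item Every $N(\varphi)$ is compact and connected, and all Hamming graphs have finite chromatic number.
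\item Every $N(\varphi)$ is compact, and the Hamming graph on $k^\omega$ has chromatic number $k$ for infinitely many $k$.
\item There is a Vitali set.
\end{enumerate}
\end{thm}

(We omit a clause about Hamming graphs from the last case.) Accordingly, the models of ZF+DC fall into four classes. Either all discontinuity groups are trivial; or all are compact and connected, but not all trivial; or all are compact, but not all connected; or some are not compact.

Three of these classes have well-known members. The first contains Solovay's model and the last contains all models of ZFC. The third contains the model $L(\R)[\mathcal U]$ of Di Prisco and Todor\v cevi\'c~\cite{DPT}. It has no Vitali set, and the limit along the ultrafilter $\mathcal U$ is a discontinuous homomorphism $\F_2^\omega\to\F_2$. See~\cite{LZbook} for further models without Vitali sets, and~\cite{KZ,Zapletal} for recent work on the Boolean Prime Ideal Theorem in this connection. To our knowledge, it has been open whether the second class has any members. We show that it does, and we identify all discontinuity groups in our model.

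\begin{thm}\label{thm:connected}
If \textup{ZF} is consistent, then so is \textup{ZF+DC} together with the following statement: up to isomorphism, the discontinuity groups of homomorphisms between Polish groups are exactly the compact connected abelian Polish groups.
\end{thm}

In particular, case (2) of Theorem~\ref{thm:rosendal} can hold while case (1) fails. Chromatic numbers cannot tell the second class from the third: we show in Proposition~\ref{prop:hamming} that throughout the second class the Hamming graph on $k^\omega$ has chromatic number exactly $k$.

There is also a totally disconnected counterpart of Theorem~\ref{thm:connected}.

\begin{thm}\label{thm:prol}
Let $\ell$ be a prime. If \textup{ZF} is consistent, then so is \textup{ZF+DC} together with the following statement: there is a discontinuous homomorphism between Polish groups, and every discontinuity group is a pro-$\ell$ group.
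\end{thm}

\subsection{Generic characters}

Throughout the paper $E$ is either $\R$, viewed as a vector space over $\mathbb Q$, or $\F_\ell^\omega$, viewed as a vector space over $\F_\ell$. Put $\T=\R/\mathbb Z$. A \emph{character} of an abelian group is any homomorphism to $\T$, continuous or not.

Let $c$ be generic over $L$ for the poset $\C=\Fn(\omega_2,2)$ which adds $\aleph_2$ Cohen reals. In $L[c]$ let $\PP$ be the set of all characters of subgroups of $E$ of cardinality at most $\aleph_1$, ordered by reverse inclusion. This poset is $\sigma$-closed, so it adds no reals. Since $\T$ is divisible, characters extend from subgroups. Hence the union $\chi$ of a generic filter on $\PP$ is a character of $E$. Our model is
$$W_E=L(\R,\chi),\quad\text{computed in }L[c][\chi].$$
Like every model $L(\R,A)$ with $A$ a set of reals in a universe with choice, it satisfies ZF+DC.

\begin{thm}\label{thm:structure}
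In $W_E$, let $\varphi\colon G\to H$ be a homomorphism between Polish groups.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $E=\R$, then $N(\varphi)$ is compact, connected and abelian.
\item If $E=\F_\ell^\omega$, then $N(\varphi)$ is a pro-$\ell$ group.
\item If every continuous local homomorphism from $G$ to $E$ vanishes near the identity, then $\varphi$ is continuous.
\end{enumerate}
\end{thm}

Forcing with partial homomorphisms over the Solovay model was studied by Larson and Zapletal~\cite{LZbook}. Lemma~\ref{lem:decide} below is their balance argument, transferred to a Cohen extension. Larson and Shelah~\cite{LS} recently obtained, without an inaccessible cardinal, a model with a discontinuous endomorphism of $\R$ and no Hamel basis.

Balance amalgamates \emph{two} characters which live in mutually generic extensions. To use the equation $\varphi(xy)=\varphi(x)\varphi(y)$ we have to amalgamate \emph{three}, and the three extensions are only pairwise mutually generic. A forcing version of the classical solution of Pexider's equation shows that all obstructions come from local homomorphisms to $E$. The main new ingredient is an extension $\Gamma$ of $G$ by a compact group $Z$, on which these obstructions can be removed all at once. We then show that $\varphi$ induces a continuous homomorphism on $\Gamma$, and that $N(\varphi)$ is the closure of the image of $Z$.

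\subsection{Further background and notation}

Topological groups are Hausdorff. We use standard facts about them from~\cite{AT,HM}, and about forcing from~\cite{Jech}. Fix a complete invariant metric on $E$.

A \emph{local homomorphism} on a topological group $\Gamma$ is a continuous map $h\colon U\to E$, where $U$ is an open identity neighbourhood, such that $h(xy)=h(x)+h(y)$ whenever $x,y,xy\in U$. The germs at $1$ of such maps form a vector space $\HH(\Gamma)$. We use the same letter for a germ and its representative. For $g\in\Gamma$ put $h^g(u)=h(gug^{-1})$, so that $(h^g)^{g'}=h^{gg'}$. If $V$ is a symmetric identity neighbourhood with $V^3\subseteq U$, then $h(gug^{-1})=h(u)$ for all $g,u\in V$. Therefore
\begin{equation}\label{eq:central}
h^g=h\quad\text{for all $g$ in some identity neighbourhood depending on $h$.}
\end{equation}
A continuous open surjective homomorphism $\Gamma'\to\Gamma$ identifies $\HH(\Gamma)$ with a conjugation invariant subspace of $\HH(\Gamma')$.

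A Polish group $G$, with a complete metric and a countable base, is coded by a real. If a model $M$ contains the code, then $G^M$ denotes the group computed in $M$. It is a dense subgroup of $G$.

\section{Compact extensions}\label{sec:extensions}

In this section we work in ZFC. Fix a Polish group $G$ and a character $p$ of $E$. For a local homomorphism $h$, the function $p\circ h$ is usually discontinuous. We enlarge $G$ so that all these functions can be made continuous by adding a cocycle.

\begin{defn}\label{def:extension}
A \emph{$p$-extension} of $G$ is a topological group $\Gamma$ with the following data.
\begin{enumerate}[label=E\arabic*]
\item\label{E1} A continuous open surjective homomorphism $\pi\colon\Gamma\to G$ with compact kernel $Z$, and a homomorphism $s\colon G\to\Gamma$, not necessarily continuous, with $\pi\circ s=\mathrm{id}$.
\item\label{E2} A conjugation invariant subspace $\KK\subseteq\HH(\Gamma)$, and a map $\delta\colon\Gamma\to\Hom(\KK,\T)$ such that $\delta\circ s=0$ and
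$$\delta(xy)(h)=\delta(x)(h)+\delta(y)(h^x).$$
\end{enumerate}
These data are required to satisfy:
\begin{enumerate}[label=E\arabic*,start=3]
\item\label{E3} For every $h\in\KK$ we have $p(h(x))+\delta(x)(h)\to0$ as $x\to1$.
\end{enumerate}
The $p$-extension is \emph{complete} if $\KK=\HH(\Gamma)$.
\end{defn}

\begin{lem}\label{lem:step}
For every $p$-extension $\Gamma$ there are a $p$-extension $\Gamma'$ and a continuous open surjective homomorphism $\rho\colon\Gamma'\to\Gamma$ such that
$$\pi'=\pi\rho,\qquad \rho s'=s,\qquad \KK'=\HH(\Gamma),\qquad \delta'(y)|_{\KK}=\delta(\rho(y)).$$
The kernel of $\rho$ is the compact group $\Hom(\HH(\Gamma)/\KK,\T)$.
\end{lem}

\begin{proof}
Write $\HH=\HH(\Gamma)$. Let $\Gamma$ act on $\Hom(\HH,\T)$ by $(x\theta)(h)=\theta(h^x)$. Put
$$\Gamma'=\{(\theta,x)\in\Hom(\HH,\T)\rtimes\Gamma:\theta|_\KK=\delta(x)\},$$
where $(\theta,x)(\eta,y)=(\theta+x\eta,xy)$. By~\ref{E2} this is a subgroup of the semidirect product. The map $\rho(\theta,x)=x$ is onto because characters extend.

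For a local homomorphism $h$ and for $x$ in its domain, put
$$\hat h(\theta,x)=p(h(x))+\theta(h).$$
The basic identity neighbourhoods of $\Gamma'$ will be the sets
$$\{(\theta,x):x\in U,\ \hat h_1(\theta,x),\dots,\hat h_n(\theta,x)\in I\},$$
where $I$ is a neighbourhood of $0$ in $\T$ and $U$ is an identity neighbourhood of $\Gamma$ on which $h_1,\dots,h_n$ are defined.

We check that this gives a group topology. By~\eqref{eq:central}, $\hat h$ sends products to sums and inverses to negatives, as long as the second coordinates are close enough to $1$. For fixed $(\eta,g)\in\Gamma'$ we have
$$(\eta,g)(\theta,x)(\eta,g)^{-1}=(\eta+g\theta-gxg^{-1}\eta,\ gxg^{-1}).$$
By~\eqref{eq:central} again, if $x$ is close enough to $1$ then the value of $\hat h$ at this element is $\widehat{h^g}(\theta,x)$. So the axioms for a neighbourhood base of a group topology hold. The map $\rho$ is continuous. On its kernel $\hat h(\theta,1)=\theta(h)$, so the kernel is $\Hom(\HH/\KK,\T)$ with its usual compact topology. In particular $\Gamma'$ is Hausdorff.

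Next we show that $\rho$ is open. Let $h_1,\dots,h_n$ be given. Write $h_i=k_i+l_i$, where $k_i\in\KK$ and the $l_i$ lie in a finite-dimensional subspace $\mathcal L$ with $\mathcal L\cap\KK=0$. Choosing representatives for a basis of $\mathcal L$, we obtain for each $x$ near $1$ a linear evaluation map $l\mapsto l(x)$ on $\mathcal L$. For such $x$, let $\theta_x$ be a character of $\HH$ which extends $\delta(x)$ and satisfies $\theta_x(l)=-p(l(x))$ on $\mathcal L$. For $x$ near $1$ we get
$$\hat h_i(\theta_x,x)=p(k_i(x))+\delta(x)(k_i),$$
and this tends to $0$ by~\ref{E3}. So the image of each basic neighbourhood is a neighbourhood.

Finally put $s'(g)=(0,s(g))$ and $\delta'(\theta,x)=\theta$. The kernel of $\pi\rho$ is an extension of a compact group by a compact group, which gives~\ref{E1}. Condition~\ref{E2} holds by the definition of the product, and~\ref{E3} by the definition of the topology.
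\end{proof}

\begin{example}
Let $\Gamma=G=E=\R$ and $\KK=0$. Then $\HH(\Gamma)$ consists of the maps $x\mapsto\lambda x$, and $\Gamma'$ is isomorphic to the product of $\R$ with its Bohr compactification. This extension is not complete, because each $\hat h$ lifts near the identity to a new local homomorphism with values in $\R$. So the construction has to be iterated.
\end{example}

\begin{prop}\label{prop:complete}
The group $G$ has a complete $p$-extension $\Gamma$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $E=\R$, then $Z$ is connected and abelian;
\item if $E=\F_\ell^\omega$, then $Z$ is pro-$\ell$;
\item if $\HH(G)=0$, then $Z$ is trivial;
\item if \textup{CH} holds, then $\Gamma$ has weight at most $\aleph_1$.
\end{enumerate}
\end{prop}

\begin{proof}
We define $p$-extensions $\Gamma_\alpha$ for $\alpha\leq\omega_1$. Start with $\Gamma_0=G$ and $\KK_0=0$, and use Lemma~\ref{lem:step} at successors. At a limit $\lambda$, let $\Gamma_\lambda$ be the inverse limit and put $\KK_\lambda=\bigcup_{\alpha<\lambda}\KK_\alpha$. The maps $s_\lambda$ and $\delta_\lambda$ are induced by the earlier ones. The bonding maps are onto and have compact fibres, so the projections from $\Gamma_\lambda$ are onto and have compact kernels. Since the bonding maps are open, so are the projections. Thus $\Gamma_\lambda$ is a $p$-extension.

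We claim that $\Gamma=\Gamma_{\omega_1}$ is complete. Let $h$ be a local homomorphism on $\Gamma$. Choose basic identity neighbourhoods $V_n$ in its domain such that $h(V_n)$ has diameter less than $2^{-n}$. There is $\alpha<\omega_1$ such that every $V_n$ is the preimage of an open subset of $\Gamma_\alpha$. Then $h$ vanishes on the kernel of $\Gamma\to\Gamma_\alpha$. So on $V_0$ it factors through this open map, and $h\in\HH(\Gamma_\alpha)=\KK_{\alpha+1}$.

We prove (a)--(d) for all $\Gamma_\alpha$ by induction. Limit steps are immediate, and so is~(c). The group $Z_{\alpha+1}$ is an extension of $Z_\alpha$ by the dual of a discrete vector space. If $E=\F_\ell^\omega$, this dual is pro-$\ell$, which gives~(b). If $E=\R$, it is connected and abelian. Then $Z_{\alpha+1}$ is compact, connected and solvable, and therefore abelian. This gives~(a).

For (d), note that a $p$-extension is Lindel\"of, since $\pi$ is a perfect map. A Lindel\"of space of weight at most $\aleph_1$ has at most $\aleph_1^{\aleph_0}=\aleph_1$ continuous maps to $E$. Applying this to the closures of basic identity neighbourhoods, we get $|\HH(\Gamma_\alpha)|\leq\aleph_1$. So $\Gamma_{\alpha+1}$ has a base at $1$ of size at most $\aleph_1$. Being a Lindel\"of group, it has weight at most $\aleph_1$.
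\end{proof}

From now on $\Gamma$ denotes the group given by Proposition~\ref{prop:complete}.

\begin{defn}
A continuous map $f\colon A\to E$ on a non-empty open set $A\subseteq\Gamma$ is \emph{affine} if there is $df\in\HH(\Gamma)$ such that, for every $x\in A$, the germ of $u\mapsto f(ux)-f(x)$ is $df$. For such $f$ we define $f^\sharp\colon A\to\T$ by
$$f^\sharp(x)=p(f(x))+\delta(x)(df).$$
\end{defn}

The affine maps on $A$ form a group containing the constants. The operation $\sharp$ is additive, commutes with restrictions, and sends a constant $e$ to $p(e)$.

\begin{lem}\label{lem:sharp}
Let $\Delta=\{(x_1,x_2,x_3)\in\Gamma^3:x_1x_2x_3=1\}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $f$ is affine, then $f^\sharp$ is continuous.
\item If $f$ is affine and $g\in G$, then $f_g(x)=f(xs(g))$ is affine and $f_g^\sharp(x)=f^\sharp(xs(g))$.
\item If $f_1,f_2,f_3$ are affine and $\sum_if_i(x_i)=0$ on an open subset of $\Delta$, then $\sum_if_i^\sharp(x_i)=0$ on the same set.
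\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $h=df$. By~\ref{E2} and~\eqref{eq:central}, for $u$ near $1$ we have
$$f^\sharp(ux)-f^\sharp(x)=p(h(u))+\delta(u)(h).$$
Now apply~\ref{E3}.

(b) We have $df_g=df$, and $\delta(xs(g))=\delta(x)$ by~\ref{E2}.

(c) Fix $(x_1,x_2,x_3)$ in the open set and let $h=df_1$. For $u$ near $1$, the point $(x_1u^{-1},ux_2,x_3)$ is also in this set. Since $x_1u^{-1}=(x_1u^{-1}x_1^{-1})x_1$, subtracting the two equations gives $df_2=h^{x_1}$. In the same way $df_3=(df_2)^{x_2}=h^{x_1x_2}$. Hence
\begin{align*}
\sum_if_i^\sharp(x_i)&=p(0)+\delta(x_1)(h)+\delta(x_2)(h^{x_1})+\delta(x_3)(h^{x_1x_2})\\
&=\delta(x_1x_2x_3)(h)=0.\qedhere
\end{align*}
\end{proof}

\section{Amalgamation of three characters}\label{sec:three}

Let $M$ be a transitive model of ZFC, and let $G$, $p$ and $\Gamma$ be as in Section~\ref{sec:extensions}, constructed in $M$. \emph{Generic} means generic over $M$. The results of this section are statements about forcing over $M$, so we may assume that all the generic filters we need exist.

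For a space $X\in M$, let $\OO(X)$ be its poset of non-empty open sets in $M$. Let $a\subseteq\OO(X)$ be generic, and let $f\in M$ be a continuous map from a member of $a$ to a Polish space. By genericity $f$ has a limit $f(a)\in M[a]$ along $a$. For two such maps,
\begin{equation}\label{eq:agree}
f(a)=f'(a)\quad\Longrightarrow\quad f=f'\text{ on some member of }a.
\end{equation}
Indeed, below the common domain there is a dense set of conditions $B$ such that either $f=f'$ on $B$, or $f(B)$ and $f'(B)$ are at a positive distance.

Homeomorphisms in $M$ take generic filters to generic filters. In particular, a generic $a\subseteq\OO(\Gamma)$ has generic translates $xa$ and $ax$ for $x\in\Gamma$, and these generate the same model as $a$.

The projections of a generic filter on $\OO(\Delta)$ form a \emph{generic triple} $(a_1,a_2,a_3)$. Any two coordinates give a homeomorphism $\Delta\to\Gamma^2$. So any two of the $a_i$ are mutually generic, and every mutually generic pair $(a_1,a_2)$ extends to a unique generic triple. Cyclic shifts of generic triples are generic triples, and so is $(a_1x,x^{-1}a_2,a_3)$ for $x\in\Gamma$.

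We write $\sigma[a]$ for the value of a name $\sigma$ at $a$. The following observation will be used twice.

\begin{lem}\label{lem:constant}
Let $\sigma,\tau$ be $\OO(\Gamma)$-names for points of a Polish space coded in $M$, and let $A,B\in\OO(\Gamma)$. Suppose that $\sigma[a]=\tau[b]$ for all mutually generic $a\ni A$ and $b\ni B$. Then the common value lies in $M$ and does not depend on $a$ or $b$.
\end{lem}

\begin{proof}
The value lies in $M[a]\cap M[b]=M$. Given $b$ and $b'$, there is $a\ni A$ which is generic over both $M[b]$ and $M[b']$. So $\tau[b]=\sigma[a]=\tau[b']$.
\end{proof}

\begin{lem}[Pexider's equation for names]\label{lem:pexider}
Let $(a_1,a_2,a_3)$ be a generic triple, and let $r_i\in E^{M[a_i]}$ satisfy $r_1+r_2+r_3=0$. Then $r_i=f_i(a_i)$ for some affine maps $f_i\in M$.
\end{lem}

\begin{proof}
By cyclic symmetry it suffices to treat $r_2$. Choose names with $r_i=\sigma_i[a_i]$. There are $A\in a_1$ and $B\in a_2$ such that $\sum_i\sigma_i[b_i]=0$ for all generic triples with $A\in b_1$ and $B\in b_2$. By density there are $A'\in a_1$, $B'\in a_2$ and a symmetric open identity neighbourhood $U$ with $A'U\subseteq A$ and $UB'\subseteq B$.

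Let $u\in U$, and let $(b_1,b_2,b_3)$ be a generic triple with $A'\in b_1$ and $B'\in b_2$. Comparing it with the triple $(b_1u^{-1},ub_2,b_3)$ gives
$$\sigma_2[ub_2]-\sigma_2[b_2]=\sigma_1[b_1]-\sigma_1[b_1u^{-1}].$$
By Lemma~\ref{lem:constant} and the definability of forcing, there is a map $h\colon U\to E^M$ in $M$ such that
\begin{equation}\label{eq:increment}
\sigma_2[ub]=\sigma_2[b]+h(u)\quad\text{for all $u\in U$ and all generic $b\ni B'$.}
\end{equation}

Choose $B''\in a_2$ and a symmetric open identity neighbourhood $V$ with $V^2\subseteq U$ and $VB''\subseteq B'$. For $u,v\in V$ and $b\ni B''$, computing $\sigma_2[uvb]$ in two ways gives $h(uv)=h(u)+h(v)$.

Given $\varepsilon>0$, take a condition $C\subseteq B'$ which forces $\sigma_2$ into a basic open set of diameter less than $\varepsilon$. Take a condition $C'$ and an identity neighbourhood $V'\subseteq U$ with $V'C'\subseteq C$. By~\eqref{eq:increment}, $h(u)$ is within $\varepsilon$ of $0$ for all $u\in V'$. Thus $h$ is continuous at $1$, and $h|_V$ is a local homomorphism.

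Shrink $B''\in a_2$ so that $B''(B'')^{-1}\subseteq V$, and fix $x_0\in B''$. The map $f(x)=h(xx_0^{-1})$ on $B''$ satisfies $f(ux)=f(x)+h(u)$ whenever $u\in V$ and $x,ux\in B''$. So $f$ is affine. By~\eqref{eq:increment}, the difference $\sigma_2[b]-f(b)$ does not change when $b$ is replaced by $ub$, provided that $u\in V$ and both filters contain $B''$.

For any conditions $C,C'\subseteq B''$ there is $u\in V$ with $uC\cap C'\neq\emptyset$. Hence there is a generic $b\ni C$ with $ub\ni C'$, and so $C$ and $C'$ cannot force the difference into disjoint basic open sets. It follows that $B''$ forces the difference to be a fixed $e\in E^M$. Take $f_2=f+e$.
\end{proof}

Let $a\subseteq\OO(\Gamma)$ be generic. The points $f(a)$, where $f\in M$ is affine with domain in $a$, form a subgroup of $E^{M[a]}$ containing $E^M$. On this subgroup we define the \emph{canonical character} $p_a\in M[a]$ by
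$$p_a(f(a))=f^\sharp(a).$$
The right-hand side exists by Lemma~\ref{lem:sharp}(a), and by~\eqref{eq:agree} it depends only on $f(a)$. The map $p_a$ is additive and extends $p$. By Lemma~\ref{lem:sharp}(b),
\begin{equation}\label{eq:translate}
p_{as(g)}=p_a\quad\text{for all }g\in G^M.
\end{equation}

\begin{prop}\label{prop:amalgamation}
Let $(a_1,a_2,a_3)$ be a generic triple, and let $q_i$ be a character of $E^{M[a_i]}$ extending $p_{a_i}$. Then $q_1,q_2,q_3$ have a common extension to the sum of their domains.
\end{prop}

\begin{proof}
Let $r_i\in E^{M[a_i]}$ satisfy $\sum_ir_i=0$. We must show that $\sum_iq_i(r_i)=0$. By Lemma~\ref{lem:pexider}, $r_i=f_i(a_i)$ with $f_i$ affine. Apply~\eqref{eq:agree} to the space $\Delta$: the function $\sum_if_i(x_i)$ vanishes on a member of the generic filter. By Lemma~\ref{lem:sharp}(c), so does $\sum_if_i^\sharp(x_i)$. Taking limits gives $\sum_iq_i(r_i)=\sum_if_i^\sharp(a_i)=0$.
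\end{proof}

\section{Discontinuity groups are compact}\label{sec:proof}

\subsection{Small models}

We now work in $L[c]$. Call $M$ a \emph{small model} if $M=L[X]$ for some $X\subseteq\omega_1$, and $L[c]$ is a $\C$-generic extension of $M$. Small models satisfy ZFC+CH, and $L$ is small. The countable chain condition and the homogeneity of $\C$ give the following two facts.
\begin{enumerate}[label=S\arabic*]
\item\label{S1} If $M$ is small and $Y\subseteq\omega_1$, then $Y$ lies in a small model which is an $\Fn(\omega_1,2)$-generic extension of $M$.
\item\label{S2} If $M$ is small, then a formula with parameters in $M$ holds in $L[c]$ if and only if, in $M$, it is forced by $\C$.
\end{enumerate}

Let $M$ be small. Call a poset $Q\in M$ \emph{absorbed} if, in $M$, it has a dense subset of size at most $\aleph_1$ and the posets $Q\times\C$ and $\C$ have isomorphic completions. A product of two absorbed posets is absorbed. We also have:
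\begin{enumerate}[label=S\arabic*,start=3]
\item\label{S3} If $Q\in M$ is absorbed, then every condition of $Q\times Q$ belongs to a generic pair $(a,b)$ such that $M[a,b]$ is small. For every such pair, $M[a]$ and $M[b]$ are small too.
\end{enumerate}
For the first assertion, note that $Q\times Q\times\C$ is equivalent to $\C$ below any condition. For the second, $L[c]$ is a $(Q\times\C)$-generic extension of $M[a]$ and of $M[b]$, and dense embeddings into a common poset remain dense in these models.

\begin{lem}\label{lem:absorbed}
If $\Gamma$ is constructed in a small model, then $\OO(\Gamma)$ is absorbed.
\end{lem}

\begin{proof}
We work in the small model. We use the following characterisation from~\cite{Koppelberg,BJZ}. Suppose that a poset is the union of a continuous increasing $\omega_1$-chain of countable regular suborders, and that its completion has uncountable density below every condition. Then it is equivalent to $\Fn(\omega_1,2)$.

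The group $\Gamma$ is Lindel\"of, so by Guran's theorem~\cite{AT} it embeds in a product of second countable groups. Hence each identity neighbourhood contains a closed normal subgroup $Y$ of $\Gamma$ such that $Y\subseteq Z$ and $Z/Y$ is metrisable. Since $\Gamma$ has weight at most $\aleph_1$, taking intersections gives a continuous decreasing chain $(Y_\alpha)_{\alpha<\omega_1}$ of such subgroups whose intersection $Y_{\omega_1}$ is trivial. For $\alpha<\omega_1$ the group $\Gamma/Y_\alpha$ is second countable, because $Z/Y_\alpha$ and $G$ are.

By compactness, for limit $\lambda\leq\omega_1$ each $Y_\lambda$-invariant open set is a union of $Y_\alpha$-invariant open sets with $\alpha<\lambda$. So there is a continuous increasing chain of countable sets $\mathcal B_\alpha\subseteq\OO(\Gamma)$, for $\alpha<\omega_1$, such that $\mathcal B_\alpha$ is the preimage of a base of $\Gamma/Y_\alpha$. Their union $\mathcal B$ is a base of $\Gamma$.

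Two members of $\mathcal B_\alpha$ which intersect are compatible in $\mathcal B_\alpha$. For $A\in\mathcal B$, the set $AY_\alpha$ contains a member of $\mathcal B_\alpha$, and every member of $\mathcal B_\alpha$ inside $AY_\alpha$ meets $A$. Thus $\mathcal B_\alpha$ is regular in $\mathcal B$. The characterisation now applies to $\mathcal B\times\Fn(\omega_1,2)$, and the lemma follows.
\end{proof}

A condition $p\in\PP$ is \emph{full over} a small model $M$ if $p\in M$ and the domain of $p$ is $E^M$. Suppose that $q_0,q_1\leq p$ lie in mutually generic extensions of $M$. Then their domains intersect exactly in $E^M$, so $q_0$ and $q_1$ are compatible.

\begin{lem}[compare~\cite{LZbook}]\label{lem:decide}
If $p$ is full over a small model $M$, then $p$ decides every statement about $L[c][\chi]$ whose parameters are $\chi$ and elements of $M$. For each formula, the decision is definable in $M$, uniformly in $M$ and $p$.
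\end{lem}

\begin{proof}
Suppose that $q_0\leq p$ forces the statement and $q_1\leq p$ forces its negation. By~\ref{S1}, both lie in a small $\Fn(\omega_1,2)$-generic extension of $M$. By~\ref{S2}, the stated properties of $q_0$ and $q_1$ can be expressed in that extension. So some $t\in\Fn(\omega_1,2)$ forces them for suitable names $\dot q_0,\dot q_1$. Take a pair $(a,b)$ as in~\ref{S3} containing $(t,t)$. Then $\dot q_0[a]$ and $\dot q_1[b]$ are compatible conditions which force contradictory statements. This is impossible. Definability follows from~\ref{S2}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure}}

Let $\varphi\colon G\to H$ be given in $W_E$. We may assume that $G$ and $H$ are coded by reals. In $L[c][\chi]$, the map $\varphi$ is definable from $\chi$, a real and finitely many ordinals. Let $\dot\varphi$ be the $\PP$-name given by such a definition. Choose a countable set $D\subseteq G$ such that the graph of $\varphi|_D$ is dense in the graph of $\varphi$. As $\PP$ adds no reals, $D\in L[c]$.

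By~\ref{S1} and the divisibility of $\T$, every condition extends to one which is full over a small model containing any prescribed real. So by genericity we can fix a small model $M$ and a condition $p\subseteq\chi$ such that:
\begin{itemize}
\item $M$ contains the codes of $G$ and $H$, the real parameter of $\dot\varphi$, and an enumeration of $D$;
\item $p$ is full over $M$ and forces that $\dot\varphi\colon G\to H$ is a homomorphism.
\end{itemize}

Let $q\leq p$ be full over a small model $M'\supseteq M$, and let $g\in G^{M'}$. Apply Lemma~\ref{lem:decide} to the statements $\dot\varphi(g)\in O$, for basic open $O\subseteq H$. It follows that $q$ forces $\dot\varphi(g)$ to be a particular element of $H^{M'}$, which is uniformly definable in $M'$. In particular $\varphi|_{G^M}\in M$.

In $M$, let $\Gamma$ be the $p$-extension of $G^M$ given by Proposition~\ref{prop:complete}.

\medskip\noindent\textit{Step 1: the value of $\varphi$ at a generic point.}
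Fix an $\OO(\Gamma)$-name $\dot q$ for a character of $E^{M[a]}$ extending $p_a$. If $M[a]$ is small, then $\dot q[a]$ is full over $M[a]$. So it forces a value $\psi[a]\in H^{M[a]}$ for $\dot\varphi(\pi(a))$. By uniform definability, these values are given by a single $\OO(\Gamma)$-name $\psi\in M$ for a point of $H$. We claim that
\begin{equation}\label{eq:psi}
\psi[a_1]\,\psi[a_2]\,\psi[a_3]=1\qquad\text{and}\qquad\psi[a_1s(g)]=\psi[a_1]\,\varphi(g)
\end{equation}
for all generic triples and all $g\in G^M$.

By Lemma~\ref{lem:absorbed} and~\ref{S3}, every condition of $\OO(\Delta)$ belongs to a generic filter for which $M[a_1,a_2]=M[a_1,a_3]$ is small. So it suffices to verify~\eqref{eq:psi} for such filters. For them, all three models $M[a_i]$ are small.

Let $q_1\supseteq p_{a_1}$ be any condition which is full over $M[a_1]$. By Proposition~\ref{prop:amalgamation}, the conditions $q_1$, $\dot q[a_2]$ and $\dot q[a_3]$ have a common extension in $\PP$. Since $\pi(a_1)\pi(a_2)\pi(a_3)=1$, the value which $q_1$ forces for $\dot\varphi(\pi(a_1))$ must be $(\psi[a_2]\psi[a_3])^{-1}$. Taking $q_1=\dot q[a_1]$ gives the first equation.

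By~\eqref{eq:translate} we may also take $q_1=\dot q[a_1s(g)]$. So this condition forces $\dot\varphi(\pi(a_1))=\psi[a_1]$. By the definition of $\psi$, it also forces $\dot\varphi(\pi(a_1)g)=\psi[a_1s(g)]$. This gives the second equation.

\medskip\noindent\textit{Step 2: a continuous homomorphism on $\Gamma$.}
Let $x\in\Gamma$. Applying~\eqref{eq:psi} to the triples $(a_1,a_2,a_3)$ and $(a_1x,x^{-1}a_2,a_3)$ gives
$$\psi[a_1]^{-1}\psi[a_1x]=\psi[a_2]\,\psi[x^{-1}a_2]^{-1}.$$
By Lemma~\ref{lem:constant} there is a map $\Phi\colon\Gamma\to H^M$ in $M$ such that
\begin{equation}\label{eq:Phi}
\psi[ax]=\psi[a]\,\Phi(x)\quad\text{for all $x\in\Gamma$ and all generic $a$.}
\end{equation}
It follows that $\Phi$ is a homomorphism, and $\Phi\circ s=\varphi|_{G^M}$ by~\eqref{eq:psi}.

Continuity follows as in Pettis' theorem. Let $O$ be an identity neighbourhood of $H$. Some condition $A$ forces $\psi$ into a basic open set $O_1$ with $O_1^{-1}O_1\subseteq O$. Choose a condition $A'$ and an identity neighbourhood $V$ with $A'V\subseteq A$. Applying~\eqref{eq:Phi} to any $a\ni A'$ gives $\Phi(V)\subseteq O$.

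\medskip\noindent\textit{Step 3: $N(\varphi)\subseteq\overline{\Phi(Z)}$.}
Let $O$ be a basic open set which meets $N(\varphi)$. By the choice of $D$, each identity neighbourhood of $G$ contains some $g\in G^M$ with $\Phi(s(g))=\varphi(g)\in O$. So in $M$ there is a sequence $g_n\to1$ with $\Phi(s(g_n))\in O$.

Work in $M$. Since $Z$ is compact, every neighbourhood of $Z$ contains a set $VZ=\pi^{-1}(\pi(V))$, where $V$ is an identity neighbourhood. Since $\pi$ is open, this set contains all but finitely many $s(g_n)$. By compactness the sequence $s(g_n)$ has a cluster point $z\in Z$. Then $\Phi(z)\in\overline O$.

Taking for $O$ arbitrarily small neighbourhoods of a point of $N(\varphi)$, we obtain the inclusion.

\medskip\noindent\textit{Step 4: $\Phi(Z)\subseteq N(\varphi)$.}
Let $z\in Z$, and let $O\ni\Phi(z)$ and $U\ni1$ be basic open subsets of $H$ and $G$. We must show that $\varphi(U)$ meets $O$. By Lemma~\ref{lem:decide} it is enough to find one extension of $p$ which forces this.

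Choose $A\in\OO(\Gamma)$ which forces $\psi[a]\in O_1$ and $\pi(a)\in U_1$, where $O_1$ and $U_1$ are basic open sets with $O_1^{-1}O_1\Phi(z)\subseteq O$ and $U_1^{-1}U_1\subseteq U$. Take a pair $(a,b)$ as in~\ref{S3} containing $(A,A)$. The conditions $\dot q[a]$ and $\dot q[bz]$ lie in mutually generic extensions of $M$, so they are compatible. Since $\pi(bz)=\pi(b)$, their common extension forces
$$\dot\varphi\bigl(\pi(a)^{-1}\pi(b)\bigr)=\psi[a]^{-1}\psi[bz]=\psi[a]^{-1}\psi[b]\,\Phi(z)\in O.$$
Also $\pi(a)^{-1}\pi(b)\in U$, as required.

\medskip\noindent\textit{Step 5: conclusion.}
We have shown that $N(\varphi)$ is the closure in $H$ of the group $K=\Phi(Z)$, which is compact in $M$. As $K$ is totally bounded, $N(\varphi)$ is compact.

If $E=\R$, then $K$ is abelian and is connected in $M$. So for each $\varepsilon>0$, any two points of $K$ are joined by an $\varepsilon$-chain in $K$. Hence the compact group $N(\varphi)$ is abelian and connected.

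If $E=\F_\ell^\omega$, then in $M$ the group $K$ is isomorphic to a closed subgroup of a countable product of finite $\ell$-groups. The isomorphism and its inverse are uniformly continuous, so they extend to the closures. Hence $N(\varphi)$ is pro-$\ell$.

Finally, a local homomorphism on $G^M$ is left uniformly continuous near $1$, so its germ extends to a germ on $G$. Under the assumption of~(c) we therefore have $\HH(G^M)=0$ in $M$. Then $Z$ is trivial, and so is $N(\varphi)$.

These conclusions concern closed sets coded by reals, so they hold in $W_E$ as well as in $L[c][\chi]$.\qed

\section{Applications}\label{sec:applications}

\subsection{The two consistency results}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
We use $W_\R$. By Theorem~\ref{thm:structure}(a), it remains to realise a given compact connected abelian Polish group $K$. By Pontryagin duality $K\cong\Hom(A,\T)$ for a countable torsion-free abelian group $A$, and we may assume that $A$ is a subgroup of $\R$. Define a homomorphism $\varphi\colon\R\to\Hom(A,\T)$ by
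$$\varphi(t)(r)=\chi(tr).$$
Let $q\in\PP$ and $y\in\Hom(A,\T)$, and let $I$ be a non-empty open interval. In $L[c]$ the interval has $\aleph_2$ points. So there is a non-zero $t\in I$ such that $tA$ meets the domain of $q$ only in $0$. Extend $q$ by $tr\mapsto y(r)$. The extension forces $\varphi(t)=y$. By genericity $\varphi$ maps every interval onto $\Hom(A,\T)$, so $N(\varphi)\cong K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prol}]
We use $W_E$ with $E=\F_\ell^\omega$. No condition is defined on a whole neighbourhood of $0$. So by genericity $\chi$ takes the value $1/\ell$ in every neighbourhood of $0$, and is discontinuous. The rest is Theorem~\ref{thm:structure}(b).
\end{proof}

\subsection{Automatic continuity}

A Polish group has the \emph{small index property} if all its subgroups of countable index are open. It has \emph{automatic continuity} if all homomorphisms from it to Polish groups are continuous.

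\begin{corollary}
In $W_\R$ there is a discontinuous character of $\R$, and yet:
\begin{enumerate}[label=\textup{(\alph*)}]
\item every homomorphism from a Polish group to a totally disconnected Polish group, or to a separable Banach space, is continuous;
\item every Polish group has the small index property;
\item every non-archimedean Polish group has automatic continuity.
\end{enumerate}
In $W_{\F_\ell^\omega}$ the group $\F_\ell^\omega$ fails the small index property, and yet every locally connected Polish group has automatic continuity.
\end{corollary}

\begin{proof}
The target groups in (a) have no non-trivial compact connected subgroups. For (b), apply (a) to the action on the cosets of a subgroup of countable index. For (c), a local homomorphism to $\R$ is bounded on some open subgroup, and so vanishes there. Hence Theorem~\ref{thm:structure}(c) applies.

In the second model, the kernel of $\chi$ has index $\ell$ and is not open. A continuous map from a connected identity neighbourhood to $\F_\ell^\omega$ is constant, so Theorem~\ref{thm:structure}(c) applies again.
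\end{proof}

\subsection{Hamming graphs}

The next proposition sharpens the chromatic statement in case (2) of Theorem~\ref{thm:rosendal}. Its proof uses infinite products as in~\cite{Rosendal}, with a correcting factor.

\begin{prop}\label{prop:hamming}
Assume \textup{ZF+DC}. Let $\varphi\colon G\to H$ be a homomorphism between Polish groups such that $N(\varphi)$ is compact, connected and non-trivial. Then for every $k\geq2$ the Hamming graph on $k^\omega$ has chromatic number $k$.
\end{prop}

\begin{proof}
The graph contains a clique of size $k$, so it suffices to find a $k$-colouring. The group $N(\varphi)$ has a non-trivial connected Lie quotient, and this quotient contains a circle. So there are a closed subgroup $C\subseteq N(\varphi)$, a continuous homomorphism $C\to\mathbb Z/k\mathbb Z$, and an element $t\in C$ which is mapped to $1$. A Borel transversal for the right cosets of $C$ now gives a map $\gamma\colon H\to\mathbb Z/k\mathbb Z$ with $\gamma(ty)=\gamma(y)+1$ for all $y$.

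We choose $g_{n,j}\in G$ for $j<k$ by recursion on $n$. For $x\in k^\omega$ write
$$P_n(x)=g_{0,x_0}\cdots g_{n-1,x_{n-1}},\qquad u_n(x)=t^{x_0+\dots+x_{n-1}}\varphi(P_n(x))^{-1}.$$
These depend only on the first $n$ coordinates of $x$. Since $t^j\in N(\varphi)$, we can take $g_{n,j}$ arbitrarily close to $1$ with $\varphi(g_{n,j})$ arbitrarily close to $t^j$. Thus we can ensure, for all $x$, that $P_{n+1}(x)$ and $u_{n+1}(x)$ are within $2^{-n}$ of $P_n(x)$ and $u_n(x)$ in fixed complete metrics. Denote the limits by $P(x)$ and $u(x)$, and put
$$F(x)=u(x)\,\varphi(P(x))=\lim_n t^{x_0+\dots+x_{n-1}}\varphi\bigl(P_n(x)^{-1}P(x)\bigr).$$
The element $P_n(x)^{-1}P(x)$ depends only on the coordinates of $x$ from $n$ onwards. So if $x$ and $x'$ differ only in coordinate $m$, then $F(x')=t^{x'_m-x_m}F(x)$. Therefore $\gamma\circ F$ is a proper $k$-colouring.
\end{proof}

\section{Concluding remarks}

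\paragraph{1.} In $W_\R$ all discontinuity groups are abelian. We do not know whether this holds in every model of ZF+DC in which all discontinuity groups are compact and connected.

\paragraph{2.} No non-trivial group is a discontinuity group in two of the models $W_\R$, $W_{\F_2^\omega}$, $W_{\F_3^\omega},\dots$. So there is no non-trivial group which must occur as soon as some homomorphism is discontinuous. It would be interesting to know which classes of compact groups can be the class of all discontinuity groups in a model of ZF+DC. We have not determined which pro-$\ell$ groups occur in $W_{\F_\ell^\omega}$.

\end{document}
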